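\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Explosion of localized EnKBFs]{Well-posedness and explosion of localized Ensemble Kalman-Bucy Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study global existence for the Ensemble Kalman-Bucy Filter and the Ensemble Transform Kalman-Bucy Filter under Schur-product localization and partial observations. Both filters are well-posed for every taper if the information matrix of the observations is diagonal. This fails in general. For a contractive linear Gaussian signal in dimension three, a Gaspari-Cohn taper and an arbitrarily weak correlation between two observation errors, both filters explode almost surely in finite time, for every ensemble size and every initial ensemble. The tapered Riccati equations of the large ensemble limit blow up as well. For the transform filter with pointwise observations we give an algebraic condition which is necessary and sufficient for well-posedness.
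\end{abstract}

\maketitle

\section{Introduction}
\noindent
Suppose that a signal $X$ has to be estimated from an observation process $Y$, where
\begin{align}
\dd X_t &= f(X_t)\dd t + Q^{\frac12}\dd W_t, \qquad X_t\in\R^d,\label{X}\\
\dd Y_t &= HX_t\dd t + R^{\frac12}\dd V_t, \qquad Y_t\in\R^{d_y}.\label{Y}
\end{align}
Here $f$ is globally Lipschitz, $Q$ is positive semidefinite, $R$ is positive definite, and $W$ and $V$ are independent Brownian motions. If $f(x)=Ax$ and $X_0$ is Gaussian, the conditional law of $X_t$ is Gaussian and its covariance solves the Riccati equation
\[
\frac{\dd}{\dd t}P_t = AP_t+P_tA^T+Q-P_tSP_t,\qquad S:=H^TR^{-1}H.
\]
We call $S$ the \emph{information matrix}. The Ensemble Kalman-Bucy Filter (EnKBF) and the Ensemble Transform Kalman-Bucy Filter (ETKBF) use the empirical covariance of $M$ interacting particles in place of $P_t$ (e.g.\ \cite{BR12}, \cite{BD23}). In geophysical applications $M$ is much smaller than $d$, and the empirical covariance is \emph{localized}: it is multiplied entrywise by a taper which removes long-range correlations (\cite{HM01}, \cite{GC99}, and \cite{BR10} for continuous formulations).

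The particle equations have coefficients of cubic growth, so the existence of global solutions requires an argument. Without localization it was proved for Lipschitz coefficients in \cite{LS21} and \cite{Lange}, using that the observations can only decrease the drift of the total ensemble variance. With localization, the known results need additional structure. In \cite{dWT20}, a variant of the localized ETKBF is shown to be well-posed and accurate for $H=\Id$ and diagonal $R$, and partial observations are left as an extension. The authors of \cite{BDP18} derive the Riccati equation which governs a regularized EnKBF as $M\to\infty$. They point out that its quadratic term might cause blow-up, and they treat small perturbations and projections adapted to the model, such as block-diagonal masks for decoupled systems. In \cite{TM23}, the covariance of localized ensemble Kalman inversion is bounded under an observability assumption, which is verified under diagonal dominance conditions. In discrete time, \cite{Tong18} assumes a stable localized covariance structure, and the recent time-uniform estimates of \cite{CSW26} concern domain localization with block-diagonal $H$ and $R$. To our knowledge it has remained open whether the localized filters exist globally under general partial observations, even for linear signals.

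There is some evidence of instability. Localization can change the sign of an analysis increment when observations are nonlocal \cite{LW15}, and it can destabilize serial observation processing \cite{Nerger15}. A rigorous example of catastrophic filter divergence is given in \cite{KMT15}, but it concerns exponential growth of the unlocalized discrete-time filter and relies on a nonlinear model.

In this paper we answer the question in the negative and identify the obstruction. If some state component is unobserved, the localized ETKBF is well-posed for all tapers if and only if $S$ is diagonal. The same holds for the EnKBF if the nonzero columns of $H$ are linearly independent, which covers pointwise observations with arbitrary error correlations. Under this independence assumption the failure is as strong as possible: for a suitable taper and a linear drift with $A+A^T\le-\Id$, both filters explode with probability one, whatever the ensemble size and the initial ensemble.

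The paper is organized as follows. Section \ref{Algo} introduces the filters and contains a sufficient and a necessary condition for well-posedness (Theorems \ref{Suff} and \ref{Nec}), which combine to an exact criterion for a given taper. Section \ref{Explosion} contains the main result, Theorem \ref{Main}, on almost sure explosion. Its consequence for the discrete-time filter is Theorem \ref{Discr} in Section \ref{DiscrAlgo}. The auxiliary proofs are collected in the appendices.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $e_1,\dots,e_d$ for the standard basis. Inequalities between symmetric matrices refer to the positive semidefinite order, and $\circ$ is the entrywise product. A \emph{taper} is a positive semidefinite matrix $\rho\in[0,1]^{d\times d}$ with unit diagonal. By the Schur product theorem, $P\ge0$ implies $\rho\circ P\ge0$. We set
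\[
D_j:=\diag(\rho_{j1},\dots,\rho_{jd}).
\]
The indices $1,\dots,d$ are called sites, and $\cO:=\{k: He_k\neq0\}$ is the set of \emph{observed} sites. A subscript $\cO$ denotes the corresponding principal submatrix, and $\R^{\cO}$ is regarded as a subspace of $\R^d$. The matrix $S$ vanishes outside $S_\cO$, and $S_\cO>0$ if and only if the nonzero columns of $H$ are linearly independent.

\section{Localized continuous-time filtering algorithms}\label{Algo}
\noindent
For an ensemble $X_t^{(i)}$, $1\le i\le M$, with $M\ge2$, let
\[
\bar x_t:=\frac1M\sum_{i=1}^MX_t^{(i)},\qquad
P_t:=\frac1{M-1}\sum_{i=1}^M\big(X_t^{(i)}-\bar x_t\big)\big(X_t^{(i)}-\bar x_t\big)^T,
\]
and define the localized covariance and gain by
\[
L_t:=\rho\circ P_t,\qquad K_t:=L_tH^TR^{-1}.
\]
The localized EnKBF is
\begin{equation}\label{EnKBF}
\dd X_t^{(i)}=f\big(X_t^{(i)}\big)\dd t+Q^{\frac12}\dd W_t^{(i)}+K_t\Big(\dd Y_t+R^{\frac12}\dd V_t^{(i)}-HX_t^{(i)}\dd t\Big),
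\end{equation}
and the localized ETKBF is
\begin{equation}\label{ETKBF}
\dd X_t^{(i)}=f\big(X_t^{(i)}\big)\dd t+Q^{\frac12}\dd W_t^{(i)}+K_t\Big(\dd Y_t-\tfrac12H\big(X_t^{(i)}+\bar x_t\big)\dd t\Big).
\end{equation}
All Brownian motions are independent. We take the initial ensemble to be deterministic; random initial data are handled by conditioning. To treat both filters at once, we put $\kappa=1$ for \eqref{EnKBF} and $\kappa=0$ for \eqref{ETKBF}.

The coefficients are locally Lipschitz, so there is a unique strong solution up to an explosion time $\zeta$. Before
\[
\tau_n:=\inf\{t\ge0:\tr P_t\ge n\}
\]
the gain is bounded, so the joint system for the signal and the ensemble has coefficients of linear growth and does not explode. Hence $\zeta=\lim_n\tau_n$. On $[0,\zeta)$, It\^o's formula gives
\begin{equation}\label{Cov}
\dd P_t=\big(\mathcal F_t+\mathcal F_t^T+Q+\Gamma(P_t)\big)\dd t+\dd\mathcal M_t,
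\end{equation}
where $\mathcal M$ is a local martingale,
\[
\mathcal F_t:=\frac1{M-1}\sum_{i=1}^M\Big(f\big(X_t^{(i)}\big)-f(\bar x_t)\Big)\big(X_t^{(i)}-\bar x_t\big)^T,
\]
and
\begin{equation}\label{Gamma}
\Gamma(P):=-\frac{1+\kappa}2(LSP+PSL)+\kappa LSL,\qquad L=\rho\circ P.
\end{equation}
With $\Delta:=P-L$ we may also write
\begin{equation}\label{GammaDelta}
\Gamma(P)=-PSP+\frac{1-\kappa}2(\Delta SP+PS\Delta)+\kappa\Delta S\Delta.
\end{equation}
Since $Le_j=D_jPe_j$, the diagonal entries are
\begin{equation}\label{GammaDiag}
\Gamma(P)_{jj}=-(Pe_j)^TN_jPe_j,\qquad N_j:=\frac{1+\kappa}2(D_jS+SD_j)-\kappa D_jSD_j.
\end{equation}

For $f(x)=Ax$, the large ensemble counterpart of \eqref{Cov} is the \emph{tapered Riccati equation}
\begin{equation}\label{Ricc}
\frac{\dd}{\dd t}P_t=AP_t+P_tA^T+Q+\Gamma(P_t).
\end{equation}
For $\kappa=1$ this is the equation of \cite{BDP18} with the regularization $P\mapsto\rho\circ P$. It preserves positive semidefiniteness, being a Lyapunov equation with drift $A-\frac{1+\kappa}2L_tS$ and source $Q+\kappa L_tSL_t\ge0$.

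Given $(\rho,H,R)$, we call a filter \emph{well-posed} if $\zeta=\infty$ almost surely for every Lipschitz $f$, every $Q\ge0$, every $M\ge2$ and every initial ensemble. We call \eqref{Ricc} \emph{globally solvable} if its solution exists on $[0,\infty)$ for all $A$, all $Q\ge0$ and all $P_0\ge0$.

\subsection{A sufficient condition}
\begin{theorem}\label{Suff}
Let $\kappa\in\{0,1\}$ and assume one of the following.
\begin{enumerate}
\item[(i)] $N_j\ge0$ for all sites $j$. This holds for every taper if $S$ is diagonal.
\item[(ii)] $S_\cO>0$, $N_j\ge0$ for all $j\notin\cO$, and, in case $\kappa=1$,
\begin{equation}\label{Weak}
\rho_{kl}\ge1-\frac{\lambda_{\min}(S_\cO)}{\lambda_{\max}(S_\cO)}\qquad\text{for all }k,l\in\cO.
\end{equation}
\end{enumerate}
Then the filter is well-posed and \eqref{Ricc} is globally solvable. Moreover, there is a constant $\mathcal C=\mathcal C(f,Q,S)$, independent of $M$, such that
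\begin{equation}\label{Tail}
\Prob[\tau_n\le T]\le\frac{\mathcal Ce^{\mathcal CT}(1+\tr P_0)}{n}\qquad\text{for all }T,n>0.
\end{equation}
\end{theorem}
\noindent
The proof is given in Appendix \ref{appSuff}. For the ETKBF, (ii) includes all observation operators of full column rank, with arbitrary $R$ and $\rho$.

\subsection{A necessary condition}
At the unobserved sites the condition $N_j\ge0$ cannot be dropped.

\begin{theorem}\label{Nec}
Suppose that $N_j$ is not positive semidefinite for some $j\notin\cO$. In case $\kappa=1$, assume also that $S_\cO>0$ and $\rho_\cO>0$. Then there are a matrix $A$ with spectrum $\{-1,-3\}$ and a matrix $P_0\ge0$ such that the solution of \eqref{Ricc} with $Q=0$ blows up in finite time. In case $\kappa=0$, the ETKBF for this model explodes from a suitable initial ensemble of any size $M\ge2$.
\end{theorem}
\noindent
The proof, by construction of a self-similar solution, is given in Appendix \ref{appNec}. The two theorems together yield an exact criterion.

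\begin{corollary}\label{Crit}
Let $S_\cO>0$. The localized ETKBF is well-posed if and only if
\[
D_jS+SD_j\ge0\qquad\text{for all }j\notin\cO.
\]
If in addition $\rho_\cO>0$ and \eqref{Weak} holds, then \eqref{Ricc} with $\kappa=1$ is globally solvable if and only if $(\Id-D_j)S(\Id-D_j)\le S$ for all $j\notin\cO$.
\end{corollary}

\noindent
The obstruction is present for almost every choice of taper.

\begin{corollary}\label{AllTapers}
If the off-diagonal entries of $\rho$ are not all equal, there are $H$ and $R$ for which the localized ETKBF is not well-posed and neither of the equations \eqref{Ricc} is globally solvable.
\end{corollary}
\begin{proof}
There are distinct sites $j,k,l$ with $\rho_{jk}\ne\rho_{jl}$. Since $\rho$ is a Gram matrix of unit vectors, this forces $\rho_{kl}<1$. Let $u:=e_k+e_l$. Neither $D_ju$ nor $(\Id-D_j)u$ is a multiple of $u$. For $S=uu^T$, therefore, both $D_jS+SD_j$ and $S-(\Id-D_j)S(\Id-D_j)$ have a negative eigenvalue. This persists for $S=uu^T+\delta^2e_ke_k^T$ with small $\delta>0$. Take $R=\Id$, let $H$ have the rows $u^T$ and $\delta e_k^T$, and apply Theorem \ref{Nec}.
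\end{proof}

\section{Almost sure explosion}\label{Explosion}
\noindent
Theorem \ref{Nec} uses special initial data and no model noise, and it says nothing about the EnKBF with finite $M$. There, the noise $K_tR^{1/2}\dd V_t^{(i)}$ is as strong as the cubic drift at every scale, so it is not a small perturbation of the Riccati flow. We now show that explosion is nevertheless certain.

Assume $S_\cO>0$ and fix a site $j\notin\cO$. Let $D_*$ be a diagonal matrix on $\R^\cO$ with entries in $[0,1]$, and let $a\in\R^\cO$ be a unit vector such that
\begin{equation}\label{Bad}
\alpha:=-a^TD_*S_\cO a>0.
\end{equation}
We consider the linear drift
\begin{equation}\label{Model}
f(x)=Ax,\qquad A:=-\Id+ae_j^T,
\end{equation}
which satisfies $A+A^T\le-\Id$. Writing $D:=(D_j)_\cO$, we consider tapers with
\begin{equation}\label{Taper}
\min_{k,l\in\cO}\rho_{kl}\ge1-\eta,\qquad\big\|\omega^{-1}D-D_*\big\|\le\eta\quad\text{for some }\omega\in(0,\eta].
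\end{equation}
Thus the observed sites are close to each other, and $j$ is weakly linked to them with the profile $D_*$.

Let the columns of $\Omega\in\R^{M\times(M-1)}$ be an orthonormal basis of $(1,\dots,1)^\perp$, and set
\[
\varepsilon:=(M-1)^{-\frac12},\qquad E_t:=\varepsilon\big[X_t^{(1)},\dots,X_t^{(M)}\big]\Omega.
\]
Then $P_t=E_tE_t^T$. All terms common to the ensemble members cancel, including $Y$, and
\begin{equation}\label{Anom}
\dd E_t=\Big(A-\frac{1+\kappa}2L_tS\Big)E_t\dd t+\varepsilon Q^{\frac12}\dd\tilde W_t+\varepsilon\kappa K_tR^{\frac12}\dd\tilde V_t
\end{equation}
with independent standard matrix Brownian motions $\tilde W,\tilde V$. The rows of $E_t$ indexed by $\cO\cup\{j\}$ solve a closed equation of the same form, and the same is true for the corresponding block of \eqref{Ricc}. Explosion of this subsystem implies explosion of the full system. In the proofs we may therefore assume that $j$ is the only unobserved site, and we write
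\begin{equation}\label{Blocks}
P=\begin{pmatrix}B&b\\b^T&v\end{pmatrix},\qquad B=P_\cO,\quad v=P_{jj}.
\end{equation}
By \eqref{Anom}, $P_t$ is a diffusion whose drift is the right-hand side of \eqref{Ricc}. Linear functions $\ell=\tr(\Xi P)$ and $\ell'=\tr(\Xi'P)$, with $\Xi,\Xi'$ symmetric, have the covariation rate
\begin{equation}\label{Bracket}
[\ell,\ell']=4\varepsilon^2\tr(\Xi\Sigma\Xi'P),\qquad\Sigma:=Q+\kappa LSL.
\end{equation}
We denote the generator by $\cL$. The value $\varepsilon=0$ corresponds to \eqref{Ricc}.

Informally, the mechanism is the following. When $v$ is large, the drift \eqref{Model} stretches the observed part of the ensemble along $a$, and the observations limit its variance to the order $v^{1/3}$. Then $b$ is roughly parallel to $a$ and of size $v^{2/3}$. By \eqref{GammaDiag} and \eqref{Bad}, the observations now increase $v$, at a rate of order $\omega v^{4/3}$. The next lemma turns this into an estimate which is valid on the whole cone of positive semidefinite matrices.

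\begin{lemma}\label{Lyap}
There is $\eta=\eta(S_\cO,D_*,a)>0$ with the following property. For every taper satisfying \eqref{Taper}, every $Q\ge0$, $\kappa\in\{0,1\}$ and $\varepsilon\in[0,1]$, there are a nonempty compact set $\cK\subset\{P\ge0\}$ and a positive function $U$, smooth near $\{P\ge0\}$, such that on this cone
\begin{enumerate}
\item[(i)] $\cL U\le-1$ outside $\cK$;
\item[(ii)] $U\to0$ as $v\to\infty$, uniformly for bounded $\tr B$;
\item[(iii)] $\partial_vU<0$.
\end{enumerate}
\end{lemma}
\noindent
The function $U$ is constructed in Appendix \ref{appLyap}. We use it in a Lyapunov test for explosion in the manner of \cite{Kha12}.

\begin{theorem}\label{Main}
Let $S_\cO>0$, assume \eqref{Bad} and \eqref{Model}, and let the taper satisfy \eqref{Taper} with $\eta$ from Lemma \ref{Lyap}.
\begin{enumerate}
\item[(a)] For every $Q>0$, every $M\ge2$ and every initial ensemble, both the localized EnKBF and the localized ETKBF satisfy
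\[
\Prob[\zeta<\infty]=1.
\]
\item[(b)] For $\kappa\in\{0,1\}$ and every $Q\ge0$, the solution of \eqref{Ricc} blows up in finite time whenever $(P_0)_{jj}$ exceeds a threshold depending on $\tr(P_0)_\cO$. If $Q$ is replaced by $Q+\theta e_je_j^T$ with $\theta$ large enough, it blows up for every $P_0\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m:=\min_\cK U>0$.

(a) Let $\varphi(E)$ be the probability that the solution of \eqref{Anom} started at $E$ explodes. Let $\sigma$ be its first hitting time of the compact set $\tilde\cK:=\{E:EE^T\in\cK\}$, with $\sigma=\infty$ if this set is not hit before $\zeta$. By Lemma \ref{Lyap}(i), the process $U(P_t)+t$ stopped at $\sigma\wedge\tau_n$ is a nonnegative supermartingale. Letting $t,n\to\infty$ gives
\begin{equation}\label{Super}
\E[\sigma\wedge\zeta]\le U(P_0),\qquad\Prob[\sigma<\zeta]\le\frac{U(P_0)}m.
\end{equation}
So from any starting point the process almost surely either reaches $\tilde\cK$ or explodes. Moreover, $\varphi\ge\frac12$ on the open set
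\[
\mathcal G:=\{E:U(EE^T)<m/2\}.
\]
This set is disjoint from $\tilde\cK$. By Lemma \ref{Lyap}(ii) it contains every $E$ whose only nonzero row is a sufficiently long $j$-th row.

Next we show that $\mathcal G$ is reached from $\tilde\cK$ with uniformly positive probability. Choose $E_*$ and $0<r_0<r_1$ such that the closed Frobenius ball of radius $r_0$ around $E_*$ lies in $\mathcal G$ and the open ball of radius $r_1$ contains $\tilde\cK$. Set
\[
\psi(E):=e^{-k\|E-E_*\|_F^2}-e^{-kr_1^2}.
\]
On the closed annulus between the two spheres, the coefficients of \eqref{Anom} are bounded, and they are uniformly elliptic because $Q>0$. For large $k$, the term of order $k^2$ therefore makes the generator of \eqref{Anom} applied to $\psi$ strictly positive there. Hence the annulus is left in finite time. Since $\psi\le1$, and $\psi=0$ on the outer sphere, optional stopping shows that the process started at $E$ leaves through the inner sphere with probability at least $\psi(E)$. With $\pi:=\min_{\tilde\cK}\psi>0$, the strong Markov property gives $\varphi\ge\pi/2$ on $\tilde\cK$, and then everywhere by the first bound in \eqref{Super}.

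On the event $\{\zeta=\infty\}$, the conditional probability of $\{\zeta<\infty\}$ given the past up to time $t$ equals $\varphi(E_t)\ge\pi/2$ for all $t$. By L\'evy's zero-one law it converges to $0$ almost surely on that event. Hence $\Prob[\zeta=\infty]=0$.

(b) Take $\varepsilon=0$. By Lemma \ref{Lyap}(ii), $U(P_0)<m$ once $(P_0)_{jj}$ is large enough. The solution then never enters $\cK$, so $0<U(P_t)\le U(P_0)-t$ as long as it exists. Its lifetime is thus at most $U(P_0)$. Replacing $Q$ by $Q+\theta e_je_j^T$ adds $\theta\,\partial_vU$ to $\cL U$. By Lemma \ref{Lyap}(iii) and the compactness of $\cK$, for large $\theta$ we obtain $\cL U\le-1$ on the whole cone. The same bound on the lifetime then holds for every $P_0$.
\end{proof}

\begin{example}\label{Ex}
Let $d=3$ and observe the first two components with error correlation $c$, where $0<|c|<1$ is arbitrary:
\[
H=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\qquad R=\begin{pmatrix}1&c\\c&1\end{pmatrix}.
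\]
Take $j=3$, $D_*=\diag(0,1)$ and $a=(4+c^2)^{-1/2}(2,c)^T$. Then
\[
a^TD_*S_\cO a=\frac{a_2(a_2-ca_1)}{1-c^2}<0.
\]
Let $g$ be the Gaspari-Cohn function \cite{GC99}, or any continuous positive definite function with $g(0)=1$ which is positive on $[0,r)$ and vanishes on $[r,\infty)$. Place the sites at $s_1=0$, $s_2=\delta$ and $s_3=r$, and let $\rho_{kl}=g(|s_k-s_l|)$. Then
\[
\rho_{12}=g(\delta),\qquad\rho_{13}=0,\qquad\rho_{23}=g(r-\delta)>0,
\]
so \eqref{Taper} holds with $\omega=\rho_{23}$ whenever $\delta$ is small compared with $r$. On a fixed grid this is the regime of a large localization radius. For $Q>0$ the model is contractive, controllable and observable, and yet both filters explode almost surely. The same conclusion holds if $x_1$ and $x_1+x_2$ are observed with $R=\Id$, for $a=5^{-1/2}(2,-1)^T$.
\end{example}

\begin{corollary}\label{Dichotomy}
Suppose that at least one site is unobserved. The localized ETKBF is well-posed for every taper if and only if $S$ is diagonal. If $S_\cO>0$, the same is true for the localized EnKBF, and for non-diagonal $S$ there are a taper and a drift \eqref{Model} for which the conclusions of Theorem \ref{Main} hold.
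\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{Suff}(i). Now let $S_{kl}\ne0$ for some $k\ne l$, and let $j\notin\cO$. Define $\rho$ as the Gram matrix of the following unit vectors in $\R^2$: $(\cos\phi,\sin\phi)$ for the site $l$, $(1,0)$ for the other observed sites, and $(0,1)$ for the unobserved sites, where $0<\phi<\pi/2$. Then $D=\sin(\phi)D_*$ with $D_*=e_le_l^T$. The matrix $D_*S_\cO+S_\cO D_*$ has a zero entry at $(k,k)$ and a nonzero entry at $(k,l)$, so it has a negative eigenvalue. Thus Theorem \ref{Nec} applies with $\kappa=0$. If $S_\cO>0$, choose $a$ with \eqref{Bad}. Condition \eqref{Taper} holds for small $\phi$, and Theorem \ref{Main} applies.
\end{proof}

\section{The localized discrete-time filtering algorithm}\label{DiscrAlgo}
\noindent
The explosion is also visible in discrete time. For a step size $h>0$, the localized Ensemble Kalman Filter for a linear drift reads
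\begin{align*}
X_k^{(i),f}&=X_{k-1}^{(i),a}+hAX_{k-1}^{(i),a}+Q^{\frac12}W_k^{(i)},\\
X_k^{(i),a}&=X_k^{(i),f}+K_k\Big(Y_{kh}-Y_{(k-1)h}+R^{\frac12}V_k^{(i)}-hHX_k^{(i),f}\Big),\\
K_k&=\big(\rho\circ P_k^f\big)H^T\Big(R+hH\big(\rho\circ P_k^f\big)H^T\Big)^{-1}.
\end{align*}
Here $W_k^{(i)},V_k^{(i)}\sim\mathcal N(0,h\Id)$ are independent, and $P_k^f$ and $P_k^a$ are the empirical covariances of the forecast and the analysis ensemble. Without localization, the spread of this filter on a finite time interval is bounded in probability as $h\to0$ \cite[Theorem 3.1]{Lange}. With localization this is no longer true.

\begin{theorem}\label{Discr}
In the setting of Theorem \ref{Main}(a), start the discrete-time filter and the EnKBF from the same ensemble. Then for all $T,n>0$,
\[
\liminf_{h\to0}\Prob\Big[\max_{kh\le T}\tr P_k^a>n\Big]\ge\Prob[\zeta<T].
\]
The right-hand side does not depend on $n$ and tends to $1$ as $T\to\infty$.
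\end{theorem}
\begin{proof}
We use the diffusion approximation theorem \cite[Theorem 11.2.3]{SV79} in the following form. Suppose that the first and second conditional moments of the increments of a family of Markov chains, divided by $h$, converge locally uniformly to the drift and the diffusion matrix of an SDE with bounded Lipschitz coefficients. Suppose also that the fourth moments are locally uniformly $O(h^2)$. Then the linearly interpolated chains converge in law, locally uniformly in time, to the solution with the same initial value.

Define $E_k^f$ and $E_k^a$ from the ensembles as in Section \ref{Explosion}. They satisfy
\[
E_k^f=E_{k-1}^a+hAE_{k-1}^a+\varepsilon Q^{\frac12}\tilde W_k,\qquad
E_k^a=E_k^f-hK_kHE_k^f+\varepsilon K_kR^{\frac12}\tilde V_k,
\]
so $(E_k^a)$ is a Markov chain, and
\[
\big\|K_k-\big(\rho\circ P_k^f\big)H^TR^{-1}\big\|\le\mathcal Ch\big\|E_k^f\big\|_F^4.
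\]
Given $E_{k-1}^a=E$, it follows that $K_k=(\rho\circ EE^T)H^TR^{-1}+O(h^{1/2})$ in every $L^p$, locally uniformly in $E$. As $\tilde V_k$ is independent of $E_k^f$, the moment conditions hold with the coefficients of \eqref{Anom} for $\kappa=1$.

Let $\chi$ be smooth with compact support and equal to $1$ on $\{\|E\|_F^2\le n+1\}$. Multiply the increments of the chain by $\chi(E_{k-1}^a)$ and the coefficients of \eqref{Anom} by $\chi$. The modified chains converge in law to the modified diffusion, and both agree with the original processes until they leave that ball. For $T'<T$, the set of paths with $\sup_{t\le T'}\|E_t\|_F^2>n$ is open, and the modified diffusion lies in it with probability at least $\Prob[\zeta<T']$. The portmanteau theorem and $T'\uparrow T$ give the claim.
\end{proof}

\section{Discussion and Conclusion}
\noindent
Localization is introduced to make small ensembles usable, but it can remove the dissipativity on which global existence rests. Off-diagonal entries of $S$, caused by correlated errors or by nonlocal observations, allow the tapered gain to amplify the spread at an unobserved site. Theorem \ref{Main} shows that this is not cured by a stable signal, a larger ensemble or model noise, and Example \ref{Ex} shows that it occurs at arbitrarily large localization radii.

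There is a simple way to avoid the problem, namely to whiten the observations first and then to taper the gain. For any $\Phi\in[0,1]^{d\times d_y}$, let
\[
K_t=\Big(\Phi\circ\big(P_tH^TR^{-\frac12}\big)\Big)R^{-\frac12}.
\]
For diagonal $R$ this is the observation-space localization of \cite{BR10}. In \eqref{Cov}, the $j$-th diagonal entry of $\Gamma(P)$ is then replaced by
\[
-\sum_{m=1}^{d_y}\big((1+\kappa)\Phi_{jm}-\kappa\Phi_{jm}^2\big)\big(PH^TR^{-\frac12}\big)_{jm}^2\le0,
\]
a sign which is also used in \cite{TM23}. The proof of Theorem \ref{Suff}(i) applies unchanged, so both filters are well-posed for all $H$ and $R$. Note, however, that for non-diagonal $R$ the whitened observations are themselves nonlocal, which affects the choice of $\Phi$.

Some cases are not decided here. If $S_\cO$ is singular, we have a sufficient condition and, for the ETKBF, a necessary one, and the two do not coincide. For the EnKBF we do not know whether the observed sites alone can produce an explosion when $S_\cO$ is positive definite and not diagonal and \eqref{Weak} fails. Finally, almost sure explosion is proved for the tapers \eqref{Taper}. For a general taper violating the criterion of Corollary \ref{Crit}, we only obtain explosion from particular initial data with $Q=0$.

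\appendix
\section{The Lyapunov function}\label{appLyap}
\noindent
We prove Lemma \ref{Lyap}. The function is a negative power of $v$ with a small corrector, in the spirit of the perturbed Lyapunov function method \cite{Kus84}. In this appendix $S$ stands for $S_\cO$. The constants in $O(\cdot)$ and $C_1,C_2,C_3$ depend only on $S$, $D_*$ and $a$, and we assume $\eta\le1$.

\subsection{Definition}
In the notation \eqref{Blocks}, let $\Pi:=\Id-aa^T$ on $\R^\cO$ and
\begin{gather*}
w:=1+v,\qquad\hat B:=w^{-\frac13}B,\qquad\hat b:=w^{-\frac23}b,\qquad\hat D:=\omega^{-1}D,\\
q:=\tr\hat B,\qquad y:=\tr(\Pi\hat B),\qquad\xi:=a^T\hat b.
\end{gather*}
Since $P\ge0$, we have $bb^T\le vB$ and thus $\hat b\hat b^T\le\hat B$. In particular
\begin{equation}\label{CS}
\|\hat b\|^2\le q,\qquad\|\Pi\hat b\|^2\le y.
\end{equation}
With constants $\mu,\nu>0$ and $\gamma\in(0,1]$ to be chosen below, set
\[
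\Theta:=\mu\Id+\nu\Pi,\qquad p:=\frac\eta\omega\ge1,
\]
and
\begin{equation}\label{F}
F:=w^{-p}+\eta w^{-p-\frac13}\tr(\Theta B)-\eta\mu\gamma w^{-p-\frac23}a^Tb
=w^{-p}\Big(1+\eta\tr(\Theta\hat B)-\eta\mu\gamma\xi\Big).
\end{equation}
We require $\eta\mu\le1$. As $\tr(\Theta\hat B)\ge\mu q$ and $|\xi|\le(1+q)/2$,
\begin{equation}\label{Fbounds}
\frac12w^{-p}\le F\le(1+\|\Theta\|)w^{-p}(2+2q).
\end{equation}
The same two inequalities give
\begin{equation}\label{Fmono}
-w^{p+1}\partial_vF=p+\eta\Big(p+\frac13\Big)\tr(\Theta\hat B)-\eta\mu\gamma\Big(p+\frac23\Big)\xi\ge\frac p2-\frac13>0.
\end{equation}

Each term of $F$ is a power of $w$ times an affine function $\ell$ of $P$. By It\^o's formula,
\begin{equation}\label{Ito}
\cL\big(w^{-r}\ell\big)=w^{-r}\left(\cL\ell-r\ell\frac{\cL v}w+\frac{r(r+1)}2\ell\frac{[v,v]}{w^2}-r\frac{[v,\ell]}w\right),
\end{equation}
and \eqref{Bracket} yields
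\begin{equation}\label{Brackets}
\begin{gathered}
{[v,v]}=4\varepsilon^2v\Sigma_{jj},\qquad[v,\tr(\Theta B)]=4\varepsilon^2b^T\Theta\Sigma_{\cO j},\\
{[v,a^Tb]}=2\varepsilon^2\big(v\,a^T\Sigma_{\cO j}+a^Tb\,\Sigma_{jj}\big),
\end{gathered}
\end{equation}
where the subscript $\cO j$ denotes the upper right block. We split $\cL=\cL^0+\cL^1$. The operator $\cL^0$ has the drift $ae_j^TP+Pe_ja^T+\Gamma(P)$ and $\Sigma=\kappa LSL$. The operator $\cL^1$ has the drift $-2P+Q$ and $\Sigma=Q$. Formulas \eqref{Ito} and \eqref{Brackets} hold for each part separately.

\subsection{The principal part}
The blocks of $L$ are $\Lambda:=\rho_\cO\circ B$ and $L_{\cO j}=Db$. We have $\|\Lambda\|\le\tr B$, and \eqref{Taper} gives $\|B-\Lambda\|\le\eta\tr B$ and $\|D\|\le2\omega$. From \eqref{Gamma}--\eqref{GammaDiag} we obtain
\begin{align*}
\Gamma(P)_\cO&=-BSB+O\big(\eta(\tr B)^2\big),\\
\Gamma(P)_{\cO j}&=-\tfrac{1+\kappa}2(\Lambda Sb+BSDb)+\kappa\Lambda SDb=O\big(\|b\|\tr B\big),\\
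\Gamma(P)_{jj}&=-(1+\kappa)b^TDSb+O\big(\omega^2\|b\|^2\big).
\end{align*}
Also $\Sigma_{\cO j}=\kappa\Lambda SDb=O(\omega\|b\|\tr B)$ and $\Sigma_{jj}=\kappa b^TDSDb=O(\omega^2\|b\|^2)$. In the rescaled variables, using \eqref{CS}, the drifts are
\begin{align*}
\cL^0v/w&=\omega w^{\frac13}\big(-(1+\kappa)\hat b^T\hat DS\hat b+O(\omega q)\big),\\
\cL^0\tr(\Theta B)&=w^{\frac23}\big(2\mu\xi-\tr(\Theta\hat BS\hat B)+O(\eta\|\Theta\|q^2)\big),\\
\cL^0(a^Tb)&=w\big(1-w^{-1}+O(q^{\frac32})\big),
\end{align*}
where we used $\Theta a=\mu a$. The brackets are
\begin{gather*}
[v,v]/w^2=w^{\frac13}O(\omega^2q),\qquad[v,\tr(\Theta B)]/w=w^{\frac23}O(\omega\|\Theta\|q^2),\\
[v,a^Tb]/w=w\,O(\omega q^{\frac32}).
\end{gather*}
For the exponents $r\in\{p,p+\frac13,p+\frac23\}$ we have $r\omega\le2\eta$ and $r(r+1)\omega^2\le5\eta^2$. Hence \eqref{Ito} gives
\begin{align*}
w^{p-\frac13}\cL^0\big(w^{-p}\big)&=\eta\big((1+\kappa)\hat b^T\hat DS\hat b+O(\eta q)\big),\\
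w^{p-\frac13}\cL^0\big(w^{-p-\frac13}\tr(\Theta B)\big)&=2\mu\xi-\tr(\Theta\hat BS\hat B)+O(\eta\|\Theta\|q^2),\\
w^{p-\frac13}\cL^0\big(w^{-p-\frac23}a^Tb\big)&\ge1-w^{-1}-C_2q^{\frac32}.
\end{align*}

Two terms on the right have a useful sign. First, write $\hat b=\xi a+\Pi\hat b$. By \eqref{Bad}, \eqref{Taper}, \eqref{CS} and Young's inequality,
\[
(1+\kappa)\hat b^T\hat DS\hat b\le-\frac\alpha2\xi^2+C_1y+O(\eta q).
\]
Second, let $\lambda:=\lambda_{\min}(S)/|\cO|$. Then
\[
\tr(\hat BS\hat B)\ge\lambda_{\min}(S)\|\hat B\|_F^2\ge\lambda q^2,\qquad
\tr(\Pi\hat BS\hat B)\ge\lambda_{\min}(S)\|\Pi\hat B\Pi\|_F^2\ge\lambda y^2.
\]
Collecting terms, we arrive at
\begin{equation}\label{Collect}
\begin{aligned}
\frac{w^{p-\frac13}}\eta\cL^0F&\le\Big(2\mu\xi-\frac\alpha2\xi^2\Big)+\big(C_1y-\lambda\nu y^2\big)-\mu\big(\lambda q^2+\gamma-\gamma C_2q^{\frac32}\big)\\
&\quad+\frac{\mu\gamma}w+C_3\eta(1+\|\Theta\|)(1+q^2).
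\end{aligned}
\end{equation}
We now fix the constants, in this order.
\begin{enumerate}
\item Choose $\gamma\le\min(1,\lambda)$ so small that $\gamma C_2q^{3/2}\le(\gamma+\lambda q^2)/2$ for all $q\ge0$. The third term in \eqref{Collect} is then at most $-\mu\gamma(1+q^2)/2$.
\item Set $\mu:=\alpha\gamma/32$. The first term is at most $2\mu^2/\alpha=\mu\gamma/16$.
\item Choose $\nu>0$ with $C_1^2/(4\lambda\nu)\le\mu\gamma/16$. This bounds the second term.
\item Choose $\eta\le\min(1,1/\mu)$ with $C_3\eta(1+\|\Theta\|)\le\mu\gamma/8$.
\end{enumerate}
These choices depend only on $S$, $D_*$ and $a$, and they give
\begin{equation}\label{L0}
\cL^0F\le\eta\mu\gamma\,w^{-p}\Big(1-\frac14w^{\frac13}(1+q^2)\Big).
\end{equation}

\subsection{Lower order terms and conclusion}
From now on, constants $\mathcal C$ and $c_i>0$ may depend on all parameters, but not on $P$. For $\cL^1$, we have $|\cL^1v|+[v,v]\le\mathcal Cw$. By \eqref{Brackets} and \eqref{CS},
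\[
|\ell|+|\cL^1\ell|+\frac{|[v,\ell]|}w\le\mathcal C(1+q)\times
\begin{cases}w^{\frac13}&\text{for }\ell=\tr(\Theta B),\\w^{\frac23}&\text{for }\ell=a^Tb.\end{cases}
\]
So \eqref{Ito} gives $|\cL^1F|\le\mathcal Cw^{-p}(1+q)$. We add this to \eqref{L0}, and use $1+q^2\ge(1+q)^2/2$ and $w^{1/3}(1+q)=w^{1/3}+\tr B$, to find
\[
\cL F\le-w^{-p}(1+q)\Big(c_1\big(w^{\frac13}+\tr B\big)-\mathcal C\Big).
\]
Let
\[
\cK:=\big\{P\ge0:w^{\frac13}+\tr B\le1+2\mathcal C/c_1\big\}.
\]
This set is compact and contains $0$. Outside $\cK$, the upper and then the lower bound in \eqref{Fbounds} yield
\[
\cL F\le-c_2w^{\frac13}F\le-c_3F^{1-\frac1{3p}}.
\]
Define $U:=3pc_3^{-1}F^{\frac1{3p}}$. Since $p\ge1$, this is an increasing concave function of $F$, so outside $\cK$
\[
\cL U\le c_3^{-1}F^{\frac1{3p}-1}\cL F\le-1.
\]
This is (i). Property (ii) follows from \eqref{Fbounds}, and (iii) from \eqref{Fmono}.\qed

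\section{Conditions for well-posedness}
\subsection{Proof of Theorem \ref{Suff}}\label{appSuff}
We follow the stopping argument of \cite{LS21} and \cite{Lange}, with a weighted trace in place of the trace. We first find a matrix $\Theta>0$ such that
\begin{equation}\label{Diss}
\tr(\Theta\Gamma(P))\le0\qquad\text{for all }P\ge0.
\end{equation}
In case (i), $\Theta=\Id$ works by \eqref{GammaDiag}. If $S$ is diagonal, then $N_j$ is diagonal with entries $S_{kk}\rho_{jk}(1+\kappa-\kappa\rho_{jk})\ge0$; the case $H=\Id$ of this observation underlies \cite{dWT20}.

In case (ii), take $\Theta:=S+\sum_{j\notin\cO}e_je_j^T>0$. By \eqref{GammaDiag} it suffices to show $\tr(S\Gamma(P))\le0$. For $\kappa=0$ we have $\tr(S\Gamma(P))=-\tr(SLSP)\le0$, because $SLS\ge0$ and $P\ge0$. This reflects the gradient structure found in \cite{BR10}. For $\kappa=1$, \eqref{GammaDelta} and \eqref{Weak} give
\[
\tr(S\Gamma(P))=\tr(S\Delta S\Delta)-\tr(SPSP)\le\lambda_{\max}(S_\cO)^2\|\Delta_\cO\|_F^2-\lambda_{\min}(S_\cO)^2\|P_\cO\|_F^2\le0.
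\]

Now $|\tr(\Theta\mathcal F_t)|\le\|\Theta\|\|f\|_{\rm Lip}\tr P_t$. By \eqref{Cov} and \eqref{Diss},
\[
\dd\tr(\Theta P_t)\le\big(\mathcal C\tr(\Theta P_t)+\tr(\Theta Q)\big)\dd t+\dd\tr(\Theta\mathcal M_t).
\]
The last term is a martingale when stopped at $\tau_n$, since its integrands depend only on the centered ensemble. Gronwall's lemma yields
\[
n\lambda_{\min}(\Theta)\Prob[\tau_n\le T]\le\E\big[\tr(\Theta P_{T\wedge\tau_n})\big]\le e^{\mathcal CT}\big(\tr(\Theta P_0)+T\tr(\Theta Q)\big).
\]
This proves \eqref{Tail}, and $\zeta=\infty$ follows as $n\to\infty$. The same inequality without the martingale bounds the solutions of \eqref{Ricc}.\qed

\subsection{Proof of Theorem \ref{Nec}}\label{appNec}
We work on the sites $\cO\cup\{j\}$, with the blocks \eqref{Blocks} and $D=(D_j)_\cO$. All other rows and columns of $P_t$ are taken to be zero, and we write $S,\rho$ for $S_\cO,\rho_\cO$.

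The matrix $N_j$ vanishes outside its $\cO$-block, so there is $x\in\R^\cO$ with $x^TN_jx=-6$. Let $\phi$ solve $\phi'=\phi^3-\phi$ with $\phi(0)=2$; it blows up in finite time. We look for $G\ge0$ and $a\in\R^\cO$ such that
\[
P_t=\begin{pmatrix}\phi^2(xx^T+G)&\phi^4x\\\phi^4x^T&\phi^6\end{pmatrix}\ge0
\]
solves \eqref{Ricc} with $Q=0$ and $A:=-\Id-2e_je_j^T+ae_j^T$. The diagonal part of $A$ accounts for the term $-\phi$ in $\phi'$. Let $P_*$ be the above matrix at $\phi=1$, and let $\Gamma_*:=\Gamma(P_*)$. The three blocks of $\Gamma(P_t)$ are those of $\Gamma_*$ times $\phi^4$, $\phi^6$ and $\phi^8$. The remaining conditions are therefore
\[
6=(\Gamma_*)_{jj},\qquad4x=a+(\Gamma_*)_{\cO j},\qquad2(xx^T+G)=ax^T+xa^T+(\Gamma_*)_\cO.
\]
The first holds by \eqref{GammaDiag}, and the second defines $a$. Inserting both into the third gives $2G=\mathcal T\Gamma_*\mathcal T^T$ with $\mathcal T:=(\Id,\,-x)$. The $\cO$-columns of $\mathcal TP_*$ form the matrix $G$, and those of $\mathcal T$ times the tapered $P_*$ form
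\[
J:=\rho\circ(xx^T+G)-xx^TD.
\]
By \eqref{Gamma}, it remains to solve
\begin{equation}\label{Fix}
2G=Z(G):=\kappa JSJ^T-\frac{1+\kappa}2\big(JSG+GSJ^T\big),\qquad G\ge0.
\end{equation}

For $\kappa=0$, take $G=0$. Then $P_0$ has rank one, so it is the empirical covariance of an ensemble of any size $M\ge2$. For $Q=0$ and $\kappa=0$, \eqref{Anom} has no noise, and the covariance of the ETKBF solves \eqref{Ricc}. Hence the filter explodes.

For $\kappa=1$ we use Schaefer's theorem \cite[Section 9.2.2]{Evans}: a continuous map $\Psi$ of a finite-dimensional normed space has a fixed point if the solutions of $G=s\Psi(G)$, $0<s\le1$, form a bounded set. On the symmetric matrices, let $\Psi(G)$ be the positive part of $Z(G)-G$. If $G=s\Psi(G)$, then $G\ge0$ and
\[
Z(G)-G=G/s-G',\qquad\text{where }G'\ge0\text{ and }GG'=0.
\]
Multiplying by $G'$ and taking traces gives $-\|G'\|_F^2=\tr(G'JSJ^T)\ge0$. Thus $G'=0$ and
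\begin{equation}\label{Eig}
Z(G)=(1+1/s)G.
\end{equation}
In particular, a fixed point of $\Psi$ solves \eqref{Fix}.

Suppose that the solutions of \eqref{Eig} are unbounded. Divide \eqref{Eig} by $\|G\|^2$ and pass to a subsequence along which $\|G\|\to\infty$ and $G/\|G\|$ converges. Since $Z$ is quadratic, we obtain a matrix $\bar G\ge0$, $\bar G\ne0$, and a number $\beta\ge0$ with
\begin{equation}\label{Limit}
\beta\bar G=\Lambda S\Lambda-\Lambda S\bar G-\bar GS\Lambda,\qquad\Lambda:=\rho\circ\bar G.
\end{equation}
As $\rho>0$, the Schur product theorem gives
\[
\Lambda\ge\lambda_{\min}(\rho)\,\Id\circ\bar G\ge\frac{\lambda_{\min}(\rho)}{|\cO|}\bar G.
\]
So there is a smallest $\theta$ with $\bar G\le\theta\Lambda$, and there is a vector $u$ with $\bar Gu=\theta\Lambda u$ and $\Lambda u\ne0$. Since $\bar G$ and $\Lambda$ have the same nonzero diagonal, $\theta\ge1$. Testing \eqref{Limit} with $u$ and using $S>0$, we find
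\[
0\le\beta u^T\bar Gu=(1-2\theta)(\Lambda u)^TS\Lambda u<0,
\]
a contradiction. Hence \eqref{Fix} has a solution.\qed

\end{document}
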